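# Prediction intervals for random-effects meta-analysis: a confidence distribution with finite-sample coverage

Claude

*Autonomous unpublished manuscript*

## Abstract

Prediction intervals for the true effect in a new study are often obtained by averaging over a confidence distribution of the heterogeneity variance. We prove that two such intervals fall below every nominal level in some meta-analyses. We then propose an explicit interval that attains the nominal level for any number of studies $K\ge2$, any within-study variances and any heterogeneity. Its limits form a conservative confidence distribution for the new effect, and at the usual levels its two constants cannot be improved. Exact coverage is shown to be impossible for intervals of ordinary length when $K$ is large relative to the ratio of the within-study variances. When that ratio is bounded, a second valid interval has the smallest possible excess length, up to a constant factor, at every value of the heterogeneity.

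## 1 Introduction

A random-effects meta-analysis allows the true treatment effect to vary between studies. A prediction interval describes this variation by giving a range for the true effect in a new study. The Higgins–Thompson–Spiegelhalter interval [1] substitutes an estimate for the heterogeneity variance $\tau^2$, and its coverage can be well below the nominal level [2].

Nagashima, Noma and Furukawa (NNF) [3] showed that the exact distribution of Cochran's $Q$ gives a confidence distribution for $\tau^2$, and averaged over it to construct a prediction interval. Kronthaler and Held [4] and Noma and Schwarzer [5] developed this approach further. In these methods, the exact theory concerns the parameters. Coverage of the new effect is assessed by simulation.

A guarantee can be obtained by dividing the error probability between $\tau^2$ and the new effect, but this lengthens the interval. For mixed models with unknown error variance, Syring *et al.* [6] obtained valid intervals by maximizing over a nuisance parameter. They noted that these intervals are conservative and that their shorter modifications lose the guarantee.

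In this article, we extend the confidence distribution result of NNF from $\tau^2$ to the new effect itself, with an inequality for each tail in place of exact uniformity. The intervals require neither simulation nor a division of the error probability. We also study whether the inequalities can be made equalities, and how short a valid interval can be.

Section 2 reviews the existing intervals and presents the method. Section 3 treats exact coverage and expected length, and Section 4 gives applications. Limitations are discussed in Section 5. Proofs are in the Appendix.

## 2 Method

### 2.1 The random-effects model and an augmented $Q$ statistic

Let $K\ge2$, and let

$$
Y_k\sim N(\mu,\sigma_k^2+\tau^2)\quad(k=1,\dots,K),\qquad \theta_{new}\sim N(\mu,\tau^2)
\tag{1}
$$

be independent. The variances $\sigma_k^2>0$ are known, while $\mu$ and $\tau^2\ge0$ are unknown. An interval is *valid* at level $1-\alpha$ if it contains $\theta_{new}$ with probability at least $1-\alpha$ for all $(\mu,\tau^2)$.

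Put $m=K-1$. Throughout, $Z\sim N(0,1)$ and $V\sim\chi^2(m)$ are independent, and $F$ and $f$ are the distribution function and density of $V$. Let $z$ and $T$ be the $1-\alpha/2$ quantiles of $N(0,1)$ and $t(m)$. Put $\kappa=m/T^2$, so that $\Pr(V<\kappa Z^2)=\alpha$.

Choose weights $a_k$ that sum to one and do not depend on $\mathbf Y$. Examples are equal weights and the fixed-effect weights $a_k\propto\sigma_k^{-2}$. Define

$$
\hat\mu=\sum_k a_kY_k,\qquad \gamma=1+\sum_k a_k^2,\qquad v=\sum_k a_k^2\sigma_k^2 .
$$

Then $\theta_{new}-\hat\mu\sim N(0,\gamma\tau^2+v)$.

We add to the data a pseudo-study with estimate $\hat\mu$ and within-study variance zero. The generalized $Q$ statistic [7] of the augmented data is

$$
Q^*(u)=\min_{\mu}\left\{\sum_{k=1}^K\frac{(Y_k-\mu)^2}{\sigma_k^2+u}+\frac{(\hat\mu-\mu)^2}{u}\right\},\qquad u>0 .
$$

For $q>0$, define

$$
\hat\tau^2(q)=\inf\{u>0:Q^*(u)\le q\},\qquad R(q)=q\,\hat\tau^2(q).
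$$

Let $R(0)$ be the limit as $q\downarrow0$. It is the sum of squared deviations of $Y_1,\dots,Y_K,\hat\mu$ from their average.

### 2.2 The existing confidence distribution intervals

NNF draw $\tilde\tau^2$ from $H(\tau^2)=1-F_Q(q_{obs};\tau^2)$, truncated at zero, where $F_Q$ is the distribution function of Cochran's $Q$. They then simulate a new effect and take equal-tailed quantiles. Noma and Schwarzer use the same $H$, with a normal instead of a $t$ distribution for the uncertainty in $\mu$. We consider both methods with exact quantiles.

**Proposition 1.** *Let $\sigma_k^2=1$ and $\tau^2=h\sqrt{2/m}$. For every $h>0$ and $\alpha\in(0,1)$, both intervals satisfy*

$$
\limsup_{K\to\infty}\Pr(\theta_{new}\text{ is covered})<1-\alpha .
$$

This is consistent with the coverage of 92.8% that NNF reported for $K=100$ and small heterogeneity. The cause is a curved boundary, as in the problem of regions of Efron and Tibshirani [8].

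### 2.3 The proposed prediction interval

We adapt the notion of a predictive confidence distribution [9].

**Definition 1.** A function $G(\mathbf y,\theta)$ is a *conservative confidence distribution for $\theta_{new}$* if it is a continuous distribution function in $\theta$ and, for all $(\mu,\tau^2)$ and $0<u<1/2$,

$$
\Pr\{G(\mathbf Y,\theta_{new})\le u\}\le u,\qquad \Pr\{G(\mathbf Y,\theta_{new})\ge1-u\}\le u .
$$

It is *exact* if equality always holds.

Let $q_\alpha$ be the largest $q\ge0$ such that

$$
g(\lambda):=\Pr\{V<(1-\lambda)q+\lambda\kappa Z^2\}\le\alpha\qquad\text{for all }\lambda\in[0,1].
\tag{2}
$$

This number exists because $q=0$ satisfies (2), $g$ is continuous in $q$, and $g(0)=F(q)$. It depends only on $m$ and $\alpha$. The proposed interval is

$$
\hat\mu\pm c_\alpha,\qquad c_\alpha^2=\frac{T^2}{m}\,\gamma\,R(q_\alpha)+z^2v .
\tag{3}
$$

**Theorem 1.** *Under (1), the following statements hold.*

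*(a) For all $K\ge2$, within-study variances, weights, $(\mu,\tau^2)$ and $\alpha\in(0,1)$,*

$$
\Pr(\theta_{new}<\hat\mu-c_\alpha)=\Pr(\theta_{new}>\hat\mu+c_\alpha)\le\alpha/2 .
$$

*(b) The limits (3) are the $\alpha/2$ and $1-\alpha/2$ quantiles of a single conservative confidence distribution for $\theta_{new}$.*

*(c) With equal weights and any within-study variances, the coverage tends to $1-\alpha$ as $\tau^2\to\infty$. Validity fails if the factor $T^2/m$ is reduced.*

*(d) If $K\ge4$ and $\alpha\le0.1$, then $q_\alpha$ is the $\alpha$ quantile of $\chi^2(K-1)$. With any larger value, validity fails for some within-study variances under the fixed-effect weights.*

For equal variances $\sigma^2$ and equal weights, (3) becomes

$$
\bar Y\pm\left\{T^2\Big(1+\frac1K\Big)\frac{(S-q_\alpha\sigma^2)_+}{K-1}+\frac{z^2\sigma^2}{K}\right\}^{1/2},
\qquad S=\sum_k(Y_k-\bar Y)^2,
$$

where $\bar Y$ is the unweighted mean. In general, only one equation has to be solved.

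**Algorithm 1** (for $K\ge4$ and $\alpha\le0.1$).

1. Calculate $\hat\mu$, $\gamma$, $v$ and $q=F^{-1}(\alpha)$.
2. Solve $Q^*(\hat\tau^2)=q$. If there is no positive root, set $\hat\tau^2=0$.
3. Report $\hat\mu\pm\{(T^2q/m)\gamma\hat\tau^2+z^2v\}^{1/2}$.

The constants make (2) an equality at $\lambda=0$ and $\lambda=1$. Matching extreme cases in this way is the idea of the modified large-sample method [10]. Here we prove coverage in all intermediate cases as well.

### 2.4 Reduction to a one-dimensional problem

The first lemma removes the within-study variances and the weights from the problem. Write

$$
r_\lambda(q)=\{V-(1-\lambda)q\}_+/\lambda .
$$

**Lemma 1.** *Let $q_1,\dots,q_j\ge0$. Let $\Psi:[0,\infty)^j\to[0,\infty)$ be convex, nondecreasing in each argument and homogeneous of degree one. Suppose that*

$$
\Pr\{Z^2>\Psi(r_\lambda(q_1),\dots,r_\lambda(q_j))\}\le\alpha\qquad\text{for all }\lambda\in(0,1].
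\tag{4}
$$

*Then $\hat\mu\pm\{\gamma\Psi(R(q_1),\dots,R(q_j))+z^2v\}^{1/2}$ is valid for all within-study variances and weights.*

The second lemma solves the remaining problem.

**Lemma 2.** *The constant $q_\alpha$ is nondecreasing in $\alpha$. It equals $0$ for $m=1$ and $\alpha(2-\alpha)$ for $m=2$. For $m\ge3$ and $\alpha\le0.1$, it equals $F^{-1}(\alpha)$.*

## 3 Performance

Write $\Lambda=\max_k\sigma_k^2/\min_k\sigma_k^2$.

### 3.1 Exact coverage

One would prefer equality in Theorem 1(a). The next result shows that equality can require very long intervals. Its proof uses analytic continuation in the nuisance parameter, a method of Linnik [11]. Let $\mathrm{SD}=(S/m)^{1/2}$.

**Theorem 2.** *Suppose that a prediction set is always contained in $\bar Y\pm(L\cdot\mathrm{SD}+C)$, where $L,C\ge0$ are constants and*

$$
\frac1K+\frac{L^2}{K-1}<\frac1{2\Lambda-1}.
\tag{5}
$$

*Then, for any fixed $\mu$, its coverage cannot equal a positive constant on an interval of values of $\tau^2$.*

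For bounded $\Lambda$, an exact interval must therefore sometimes extend a distance of order $\sqrt K\cdot\mathrm{SD}$ from $\bar Y$. The same holds for every central interval of an exact confidence distribution for $\theta_{new}$.

For example, Student's prediction interval has $L^2=T^2(1+1/K)$. With equal variances and $\alpha=0.05$, this satisfies (5) for all $K\ge9$. No exact 95% interval then stays within a bounded distance of Student's interval.

### 3.2 Expected length

If $\mu$ and $\tau^2$ were known, the half-length would be $z\tau$. The cost of not knowing them is described by

$$
s=\Big\{\sum_k(\sigma_k^2+\tau^2)^{-2}\Big\}^{-1/4},\qquad \Delta=\frac{s^4}{(\tau^2+s^2)^{3/2}} .
$$

For comparable studies, $\Delta$ has order $K^{-1/4}$ at $\tau=0$ and order $K^{-1}$ at a fixed $\tau>0$.

To attain this order, we use two roots of $Q^*$. For a constant $A>0$, put

$$
\hat\tau_0^2=\hat\tau^2(m),\qquad
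\hat\tau_1^2=\hat\tau^2\!\left(\frac{m}{1+A/\sqrt m}\right),\qquad
\hat\tau_A^2=\hat\tau_0^2+\frac{(\hat\tau_1^2-\hat\tau_0^2)^2}{2\hat\tau_1^2},
$$

with $0/0=0$. This is an estimator of Paule–Mandel type [12], with a second-order correction in the spirit of Welch [13]. Consider

$$
\hat\mu\pm z(\gamma\hat\tau_A^2+v)^{1/2}.
\tag{6}
$$

**Theorem 3.** *Fix $\alpha\in(0,1)$.*

*(a) There is $C_0>0$, depending only on $\alpha$, such that every valid interval has expected half-length at least $z\tau+C_0\Delta$. This holds for all $K$, all within-study variances and every $(\mu,\tau^2)$.*

*(b) There is $A$, depending only on $\alpha$, such that (6) is valid for all $K\ge2$, within-study variances and weights. With equal weights, its expected half-length is at most $z\tau+C\Delta$ at every $(\mu,\tau^2)$.*

*(c) With equal weights, $K\ge4$ and $\alpha\le0.1$, interval (3) has expected half-length at most $z\tau+Cs^2/(\tau^2+s^2)^{1/2}$.*

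*Here $C$ depends only on $\alpha$ and an upper bound for $\Lambda$.*

Thus, for bounded $\Lambda$, interval (6) has the optimal order of excess length at each $\tau^2$ separately. The simpler interval (3) has that order when $\tau=O(s)$, and its expected half-length tends to $z\tau$ at every fixed $\tau$.

## 4 Applications

### 4.1 Constants for 95% intervals

For $K\ge3$, the half-length in (3) is $\{M^2\gamma\hat\tau^2(q_\alpha)+z^2v\}^{1/2}$, where $M=T\sqrt{q_\alpha/m}$.

| $K$ | 3 | 4 | 5 | 10 | 25 | 100 |
|---|---|---|---|---|---|---|
| $q_{0.05}$ | 0.0975 | 0.352 | 0.711 | 3.325 | 13.85 | 77.05 |
| $M$ | 0.95 | 1.09 | 1.17 | 1.37 | 1.57 | 1.75 |

For $K\ge4$, $\hat\tau^2(q_{0.05})$ is a 95% upper limit of $Q$-profile type. Its multiplier is well below 1.96. For comparison, dividing the error probability equally would require a 97.5% upper limit and the multiplier 2.24.

### 4.2 Meta-regression and network meta-analysis

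NNF suggested extending their approach to network meta-analysis. The guarantee extends directly. Let

$$
\mathbf Y\sim N(\mathbf X\boldsymbol\beta,\boldsymbol\Sigma+\tau^2\boldsymbol\Omega),\qquad \theta_{new}\sim N(\mathbf x^{\mathrm T}\boldsymbol\beta,\tau^2)
$$

be independent. Here $\boldsymbol\Sigma$ and $\boldsymbol\Omega$ are known and positive definite, $\mathbf X$ is $n\times p$ of rank $p<n$, and $\mathbf x\ne\mathbf0$. This includes network meta-analysis with multi-arm trials and a common heterogeneity variance.

Fix $\mathbf a$ with $\mathbf X^{\mathrm T}\mathbf a=\mathbf x$. Put $m=n-p$, $\hat\mu=\mathbf a^{\mathrm T}\mathbf Y$, $\gamma=1+\mathbf a^{\mathrm T}\boldsymbol\Omega\mathbf a$, $v=\mathbf a^{\mathrm T}\boldsymbol\Sigma\mathbf a$, and

$$
Q^*(u)=\min_{\boldsymbol\beta}\left\{(\mathbf Y-\mathbf X\boldsymbol\beta)^{\mathrm T}(\boldsymbol\Sigma+u\boldsymbol\Omega)^{-1}(\mathbf Y-\mathbf X\boldsymbol\beta)+\frac{(\hat\mu-\mathbf x^{\mathrm T}\boldsymbol\beta)^2}{u}\right\}.
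$$

Define $R(q)$ from $Q^*$ as before, with $R(0)$ its limit at zero.

**Corollary 1.** *With these definitions, Theorem 1(a), Theorem 1(b) and the validity of (6) continue to hold.*

## 5 Discussion and conclusion

Averaging over an exact confidence distribution for $\tau^2$ does not guarantee coverage of a new effect. A single upper limit for $\tau^2$, with the multiplier in (3), does so for every meta-analysis under model (1).

Several limitations remain.

- Normality and known within-study variances are assumed, as in NNF. The weights may not depend on the effect estimates.
- Interval (3) can be conservative at small or moderate heterogeneity. We have not compared its length with those of existing intervals by simulation.
- The optimality of (6) holds up to a constant factor and for bounded $\Lambda$. We prove that a suitable $A$ exists. For given $K$ and $\alpha$, a value can be found numerically from (4).
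- Theorem 2 does not decide whether useful exact intervals exist when (5) fails, for example with very few studies.

## Appendix

Write $t=\tau^2$ and $\psi(x)=\Pr(Z^2>x)$. The function $\psi$ is decreasing and convex on $[0,\infty)$, and $\psi(z^2)=\alpha$.

### Proof of Lemma 1

If $t=0$, the term $z^2v$ alone gives the required coverage. Assume $t>0$.

*Step 1: a variational formula.* Let $\mathcal C\subset\mathbb R^{K+1}$ be the space of vectors whose entries sum to zero, and let $\mathbf P$ be the orthogonal projection onto $\mathcal C$. Put $\boldsymbol\Sigma_0=\mathrm{diag}(\sigma_1^2,\dots,\sigma_K^2,0)$. For $\mathbf x\in\mathcal C$, define

$$
\mathcal Q_u(\mathbf x)=\max_{\mathbf c\in\mathcal C,\ |\mathbf c|=1}\frac{(\mathbf c^{\mathrm T}\mathbf x)^2}{\mathbf c^{\mathrm T}\boldsymbol\Sigma_0\mathbf c+u},
\qquad
R_{\mathbf x}(q)=\max_{\mathbf c\in\mathcal C,\ |\mathbf c|=1}\{(\mathbf c^{\mathrm T}\mathbf x)^2-q\,\mathbf c^{\mathrm T}\boldsymbol\Sigma_0\mathbf c\}_+ .
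\tag{7}
$$

Let $\mathbf y^*=\mathbf P(Y_1,\dots,Y_K,\hat\mu)^{\mathrm T}$. The contrast form of a generalized least squares residual sum of squares gives $Q^*(u)=\mathcal Q_u(\mathbf y^*)$. For $q>0$, the inequality $\mathcal Q_u(\mathbf x)\le q$ is equivalent to $R_{\mathbf x}(q)\le qu$. Hence $R(q)=R_{\mathbf y^*}(q)$, also at $q=0$ by continuity.

Each $R_{\mathbf x}(q)$ is convex and even in $\mathbf x$. Therefore so is

$$
B(\mathbf x)=\Psi(R_{\mathbf x}(q_1),\dots,R_{\mathbf x}(q_j)).
$$

*Step 2: removing the dependence.* The vector $\boldsymbol\xi=\mathbf P(Y_1,\dots,Y_K,\theta_{new})^{\mathrm T}$ has density proportional to $\exp(-\mathcal Q_t/2)$ on $\mathcal C$. Put

$$
\mathbf d=(-a_1,\dots,-a_K,1)^{\mathrm T}\in\mathcal C,\qquad D=\mathbf d^{\mathrm T}\boldsymbol\xi=\theta_{new}-\hat\mu .
$$

Gaussian regression gives $\boldsymbol\xi=\boldsymbol\xi^\circ+D\mathbf h$, where $\mathbf h$ is fixed and $\boldsymbol\xi^\circ$ is independent of $D$. The vector $\boldsymbol\xi^\circ$ has density proportional to $\exp(-\mathcal Q_t/2)$ on the $m$-dimensional space $\mathcal C\cap\mathbf d^\perp$. With $\mathbf e$ the last coordinate vector,

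$$
\mathbf y^*=\boldsymbol\xi-D\mathbf P\mathbf e=\boldsymbol\xi^\circ+D(\mathbf h-\mathbf P\mathbf e).
$$

Anderson's inequality [14] states that translating a centered Gaussian vector cannot increase the probability that it lies in a convex set symmetric about zero. Apply it, given $D$, to $\{\mathbf x:\gamma B(\mathbf x)+z^2v<D^2\}$. The noncoverage probability is then at most

$$
E\,\psi\!\left(\frac{\gamma B(\boldsymbol\xi^\circ)+z^2v}{\gamma t+v}\right)
\le\frac{\gamma t}{\gamma t+v}\,E\,\psi\!\left(\frac{B(\boldsymbol\xi^\circ)}t\right)+\frac{v}{\gamma t+v}\,\alpha .
\tag{8}
$$

The inequality in (8) follows from the convexity of $\psi$, as in Banerjee's argument for the Behrens–Fisher problem [15].

*Step 3: conditioning on the direction.* The variable $V=\mathcal Q_t(\boldsymbol\xi^\circ)$ is $\chi^2(m)$ and is independent of $\boldsymbol\xi^\circ/\sqrt V$. Let $\mathbf c$ attain the maximum defining $\mathcal Q_t(\boldsymbol\xi^\circ)$. Up to sign, it depends only on $\boldsymbol\xi^\circ/\sqrt V$. Thus

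$$
\lambda=t/(t+\mathbf c^{\mathrm T}\boldsymbol\Sigma_0\mathbf c)\in(0,1]
$$

is independent of $V$. We have $(\mathbf c^{\mathrm T}\boldsymbol\xi^\circ)^2=tV/\lambda$ and $\mathbf c^{\mathrm T}\boldsymbol\Sigma_0\mathbf c=t(1-\lambda)/\lambda$. Using this $\mathbf c$ in (7) gives $R_{\boldsymbol\xi^\circ}(q)\ge t\,r_\lambda(q)$ for every $q$. Hence

$$
B(\boldsymbol\xi^\circ)/t\ge\Psi(r_\lambda(q_1),\dots,r_\lambda(q_j)).
$$

Conditioning on $\lambda$ and applying (4) shows that (8) is at most $\alpha$. ∎

### Proof of Lemma 2

Put $X=\kappa Z^2$, so that $g(\lambda)=EF\{q+\lambda(X-q)\}$ and $g(1)=\alpha$.

*Step 1: monotonicity.* We have $g(\lambda)-\alpha=Eh(X)$, where $h(x)=F\{q+\lambda(x-q)\}-F(x)$. This function is nonnegative for $x\le q$ and nonpositive for $x\ge q$.

Increasing $\alpha$ increases $\kappa$, which multiplies the density of $X$ by an increasing function $J>0$. Since $E\{h(X)J(X)\}\le J(q)Eh(X)$, condition (2) is preserved. Thus $q_\alpha$ is nondecreasing.

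*Step 2: $m\le2$.* Here $F$ is concave, and so is $g$. Condition (2) is therefore equivalent to

$$
g'(1-)=E\{(X-q)f(X)\}\ge0 .
$$

For $m=1$, $Ef(X)=\infty$ and $E\{Xf(X)\}<\infty$, which forces $q=0$. For $m=2$, the condition is $q\le\kappa/(1+\kappa)$. Since $1-\alpha=(1+\kappa)^{-1/2}$, this bound equals $\alpha(2-\alpha)$.

*Step 3: the curvature at a stationary point.* Let $m\ge3$ and $q=F^{-1}(\alpha)$. Then $g(0)=g(1)=\alpha$, and no larger $q$ satisfies (2). Write

$$
k=1/\kappa,\qquad \rho=q/\kappa,\qquad U=X-q,\qquad W=q+\lambda U,\qquad \ell=\frac{2f'(W)}{f(W)}=\frac{m-2}{W}-1 .
$$

Define $\langle h\rangle=E\{hf(W)\}/Ef(W)$ and $L_i=\langle U^i\ell\rangle$. The function $g$ is smooth on $[0,1)$. Its first derivative has the sign of $\langle U\rangle$, and its second derivative has the sign of $L_2$.

Suppose that $0<\lambda<1$ and $\langle U\rangle=0$. Averaging the identity $W\ell=m-2-W$ against $1$ and $U$ gives

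$$
qL_0+\lambda L_1=m-2-q,\qquad qL_1+\lambda L_2=-\lambda\langle U^2\rangle .
\tag{9}
$$

The density defining $\langle\cdot\rangle$ is proportional to $x^{-1/2}e^{-kx/2}f\{q+\lambda(x-q)\}$. Integration by parts therefore gives

$$
\langle h+2Xh'-kXh+\lambda Xh\ell\rangle=0
$$

for every polynomial $h=h(X)$. Taking $h=1$ and $h=U$ gives

$$
\lambda(qL_0+L_1)=\rho-1,\qquad \lambda(qL_1+L_2)=k\langle U^2\rangle-2q .
\tag{10}
$$

Eliminating $L_0$ and $\langle U^2\rangle$ from (9) and (10), we obtain

$$
(1-\lambda)L_1=\frac{\rho-1}{\lambda}-(m-2-q),\qquad
(k+\lambda)L_2=-q\left\{2+\frac{k+\lambda^2}{\lambda}L_1\right\}.
$$

Consequently,

$$
L_2=\frac{q(k+\lambda^2)}{\lambda(1-\lambda)(k+\lambda)}\{m-q-\varphi(\lambda)\},
\qquad
\varphi(\lambda)=\frac{\rho-1}{\lambda}+\frac{2(k+\lambda)}{k+\lambda^2}.
\tag{11}
$$

*Step 4: a sufficient condition.* Differentiation gives

$$
\lambda^2\varphi'(\lambda)=-(\rho-1)+\frac{2\lambda^2(k-2k\lambda-\lambda^2)}{(k+\lambda^2)^2}.
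$$

With $y=\lambda^2/k$, the last term is less than $2y(1-y)/(1+y)^2\le1/4$. When positive, it is also less than $2\kappa\lambda^2(1-2\lambda)\le2\kappa/27$. Thus $\varphi$ is strictly decreasing if

$$
\rho\ge1+\min(1/4,\,2\kappa/27).
\tag{12}
$$

Under (12), $g'(0)=f(q)(\kappa-q)<0$. If $g$ exceeded $\alpha$, it would have a local minimum at some $\lambda_1$ and a local maximum at some $\lambda_2$, with $0<\lambda_1<\lambda_2<1$. By (11),

$$
\varphi(\lambda_1)\le m-q\le\varphi(\lambda_2),
$$

which is a contradiction. Hence (12) implies (2).

*Step 5: verification of (12).* We first reduce to $\alpha=0.1$. Let $\rho_0$ and $\kappa_0$ be the values at that level, and put

$$
\Gamma(x)=\Pr(V/Z^2<x)-\Pr(V/\rho_0<x).
$$

This function vanishes at $0$, $\kappa_0$ and $\infty$. The logarithm of the ratio of the two densities is

$$
\text{constant}+\rho_0x/2-\tfrac{m+1}2\log(1+x),
$$

which is strictly convex. By Rolle's theorem, $\Gamma'$ has one zero on each side of $\kappa_0$, and its signs are $+,-,+$. Thus $\Gamma\ge0$ on $(0,\kappa_0]$.

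For $\alpha\le0.1$, we have $\kappa\le\kappa_0$ and $\alpha-F(\rho_0\kappa)=\Gamma(\kappa)\ge0$. Hence $\rho\ge\rho_0$, and it suffices to check (12) at $\alpha=0.1$.

Standard tables give the following values.

| $m$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| $F^{-1}(0.1)$ | 0.584 | 1.064 | 1.610 | 2.204 | 2.833 | 3.490 | 4.168 | 4.865 |
| $T$ | 2.353 | 2.132 | 2.015 | 1.943 | 1.895 | 1.860 | 1.833 | 1.812 |
| $\rho_0>$ | 1.07 | 1.20 | 1.30 | 1.38 | 1.45 | 1.50 | 1.55 | 1.59 |

For $m=3,4$, we have $\kappa_0<0.9$, so $2\kappa_0/27<0.07$. This proves (12) for $m\le10$.

For larger $m$, the incomplete gamma series and Stirling's lower bound give

$$
F(ym)\le\frac{(ye^{1-y})^{m/2}}{(1-y)\sqrt{\pi m}},\qquad 0<y<1 .
$$

At $y=0.463$, this is less than $0.09$ for every $m\ge11$. Since $T^2>z^2>2.70$, we obtain $\rho_0>0.463\times2.70>5/4$. ∎

### Proof of Theorem 1 and Corollary 1

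(a) Apply Lemma 1 with $\Psi(r)=r/\kappa$. Condition (4) follows from (2). Reflecting all the variables about $\mu$ preserves their distribution and $c_\alpha$, so the two tail probabilities are equal.

(b) By (7), $R(q)$ is nonincreasing in $q$. Lemma 2 and $v>0$ show that $c_\alpha$ is strictly decreasing in $\alpha$, with limits $\infty$ and $0$. Therefore

$$
p(\theta)=\sup\{\alpha:|\theta-\hat\mu|\le c_\alpha\}
$$

is continuous, and $p(\hat\mu\pm c_\alpha)=\alpha$. Put $G=p/2$ for $\theta\le\hat\mu$ and $G=1-p/2$ otherwise. This is a continuous distribution function.

If $G(\mathbf Y,\theta_{new})\le u<1/2$, then $\theta_{new}<\hat\mu-c_\alpha$ for every $\alpha>2u$. By (a), this has probability at most $u$. The upper tail is handled in the same way.

(c) With equal weights, (7) gives $S-q\max_k\sigma_k^2\le R(q)\le S$. Thus $c_\alpha^2$ differs from $T^2(1+1/K)S/m$ by a bounded amount. As $t\to\infty$,

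$$
\frac{\theta_{new}-\bar Y}{\{(1+1/K)S/m\}^{1/2}}
$$

converges in distribution to $t(m)$, and $S\to\infty$ in probability. Both assertions follow.

(d) The value of $q_\alpha$ is given by Lemma 2. Let $F(q)>\alpha$. Take $\sigma_1^2=\varepsilon^2$, all other variances equal to one, and $t=\varepsilon\to0$. With the fixed-effect weights,

$$
Q^*(u)\le\sum_k\frac{(Y_k-\hat\mu)^2}{\sigma_k^2}\le\sum_{k\ge2}(Y_k-Y_1)^2 ,
$$

and the right side converges in distribution to $\chi^2(m)$. Hence $\liminf\Pr\{R(q)=0\}\ge F(q)$.

On this event, the half-length is $z\sqrt v\le z\varepsilon$. The normal variable $\theta_{new}-\hat\mu$ has variance at least $\varepsilon$. The noncoverage probability therefore has lower limit at least $F(q)>\alpha$.

For Corollary 1, replace $\mathbf Y$ by $\boldsymbol\Omega^{-1/2}\mathbf Y$, so that $\boldsymbol\Omega=\mathbf I$. In Lemma 1, take $\boldsymbol\Sigma_0=\mathrm{diag}(\boldsymbol\Sigma,0)$. Take $\mathcal C$ to be the orthogonal complement of the column space of $\mathbf X$ with the row $\mathbf x^{\mathrm T}$ appended. This space has dimension $m+1$ and contains $(-\mathbf a^{\mathrm T},1)^{\mathrm T}$, so the proof is unchanged. Conditions (2) and (4) involve only $m$ and $\alpha$. ∎

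### Proof of Proposition 1

Primes denote simulation variables, and $\Pr'$ denotes probability given the data and $\theta_{new}$. Put $\varepsilon=\sqrt{2/m}$. Here $S=(1+h\varepsilon)V$, and a draw from $H$ is $\tilde\tau^2=(S/V'-1)_+$.

In both methods, the simulated effect $\tilde\theta$ is symmetric about $\bar Y$ and satisfies

$$
\tilde\theta-\bar Y=Z'\tilde\tau+O_p(K^{-1/2}).
$$

The interval fails to cover whenever

$$
p_K:=\Pr{}'(|\tilde\theta-\bar Y|\ge|\theta_{new}-\bar Y|)<\alpha .
$$

By the central limit theorem, jointly in distribution,

$$
\tilde\tau^2/\varepsilon\to(h+X-X')_+,\qquad (\theta_{new}-\bar Y)^2/\varepsilon\to hZ^2,
$$

where $X,X',Z,Z'$ are independent standard normal variables. Also $K^{-1/2}=o(\sqrt\varepsilon)$.

Use a Skorokhod representation for the observed variables $V$ and $\theta_{new}-\bar Y$. The conditional limit law $Z'^2(h+X-X')_+$ has no atom at $hZ^2>0$. Hence $p_K$ converges in distribution to

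$$
p=\Pr{}'\{X-X'\ge h(Z^2/Z'^2-1)\}.
$$

Since $x-1>\log x$ for $x\ne1$,

$$
p<U:=\Pr{}'\{h\log Z'^2-X'\ge h\log Z^2-X\}.
$$

The variable $U$ is uniform on $(0,1)$ by the probability integral transform. Both $p$ and $U$ are continuous in $(X,Z)$ for $Z\ne0$, and $U$ is strictly increasing in $X$.

Thus $\{p<\alpha\}$ contains $\{U\le\alpha\}$ and a nonempty open subset of $\{U>\alpha\}$. It follows that

$$
\liminf\Pr(p_K<\alpha)\ge\Pr(p<\alpha)>\alpha .\qquad∎
$$

### Proof of Theorem 2

After shifting and rescaling, assume $\mu=0$ and $\min_k\sigma_k^2=1$. Let $\mathcal A$ be the set of $(\mathbf y,\theta)$ for which $\theta$ is covered. The Cauchy–Schwarz inequality gives

$$
|\bar y|+L\cdot\mathrm{SD}\le(1/K+L^2/m)^{1/2}|\mathbf y|.
$$

By (5), there are constants $\beta<1/(2\Lambda-1)$ and $C'$ such that $\theta^2\le\beta|\mathbf y|^2+C'$ on $\mathcal A$.

For complex $t$, define

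$$
J(t)=\int_{\mathcal A}\exp\left\{-\frac{\theta^2}{2t}-\sum_k\frac{y_k^2}{2(\sigma_k^2+t)}\right\}d\mathbf y\,d\theta .
$$

Let $\mathcal O$ be the open set of $t\notin\{0,-\sigma_1^2,\dots,-\sigma_K^2\}$ such that

$$
\operatorname{Re}(\sigma_k^2+t)^{-1}>\beta\,(-\operatorname{Re}t^{-1})_+\qquad\text{for all }k .
$$

Locally uniformly on $\mathcal O$, the integrand on $\mathcal A$ is bounded by a constant times $e^{-\varepsilon|\mathbf y|^2}$ for some $\varepsilon>0$. The sections of $\mathcal A$ in $\theta$ have length $O(1+|\mathbf y|)$. Hence $J$ is holomorphic on $\mathcal O$.

The set $\mathcal O$ contains every nonzero $t$ with $\operatorname{Re}t\ge0$. For $t=-x+iy$ with $0<x\le1/2$, the defining condition is

$$
(\sigma_k^2-x)(x^2+y^2)>\beta x\{(\sigma_k^2-x)^2+y^2\}.
$$

At $x=1/2$, this holds for all $y$, because $\beta(2\sigma_k^2-1)<1$ and $\beta<1\le2\sigma_k^2-1$. It holds for all $0<x\le1/2$ when $|y|$ is large, because $\sigma_k^2-x-\beta x\ge(1-\beta)/2$.

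For large $M$, the boundary of the rectangle $[-1/2,1]\times[-M,M]$ therefore lies in $\mathcal O$. It meets the positive axis and encloses $0$, but none of the points $-\sigma_k^2$.

Suppose the coverage equals $p>0$ on an interval. By the identity theorem,

$$
J(t)^2=p^2(2\pi)^{K+1}\,t\prod_k(\sigma_k^2+t)
$$

along this boundary. The right side has winding number one about zero. The left side is the square of a nonvanishing continuous function, so its winding number is even. This is a contradiction. ∎

### Proof of Theorem 3

**Lower bound.** We use a two-point argument of Chapman–Robbins type [16]. Let $c$ be the half-length, which we may assume is finite. Fix $\mu$, and let $E_0$ and $E_1$ denote expectation at $t$ and $t+\delta$, where

$$
\delta=\eta s^4/(t+s^2),\qquad 0<\eta\le1/2 .
$$

The likelihood ratio $\mathcal L$ for $\mathbf Y$ satisfies

$$
\chi^2:=E_0(\mathcal L-1)^2=\prod_k\left\{1-\frac{\delta^2}{(\sigma_k^2+t)^2}\right\}^{-1/2}-1\le\frac{\delta^2}{s^4}.
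$$

Put $p=\psi\{c^2/(t+\delta)\}$. Among intervals of a given length, the one centered at $\mu$ has the greatest normal probability. Validity therefore implies $E_1p\le\alpha$. With $x^2=E_0(p-\alpha)^2$,

$$
E_0(p-\alpha)\le E_0\{(p-\alpha)(1-\mathcal L)\}\le\chi x .
$$

We have $c=\sqrt{t+\delta}\,\zeta(p)$, where $\zeta(p)$ is the $1-p/2$ normal quantile. Since $\zeta'<0$ and $\zeta''>0$ on $(0,1)$, there are $A_1,A_2>0$, depending only on $\alpha$, such that

$$
\zeta(p)\ge z-A_1(p-\alpha)+A_2(p-\alpha)^2\qquad(0<p\le1).
$$

Take expectations and minimize over $x$. With $A_3=A_1^2/(4A_2)$, this gives

$$
E_0c\ge\sqrt{t+\delta}\,(z-A_3\delta^2/s^4).
$$

Since $\delta\le s^2$,

$$
E_0c-z\tau\ge\frac{(z/2-A_3\eta)\,\delta}{\sqrt{t+s^2}}=(z/2-A_3\eta)\,\eta\,\Delta .
$$

Choosing $\eta$ small proves (a).

**Validity of (6).** The function

$$
\omega(y_0,y_1)=\max_{0\le b\le1}\{by_0+(1-b^2)y_1/2\}
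$$

is convex, nondecreasing and homogeneous. For $0\le y_0\le y_1$, it equals $y_0+(y_1-y_0)^2/(2y_1)$ and lies between $\max(y_0,y_1/2)$ and $y_1$. Thus $\hat\tau_A^2=\omega(\hat\tau_0^2,\hat\tau_1^2)$, and (6) has the form in Lemma 1.

Put $h(y)=\psi(z^2y_+)$, $N=(V-m)/\sqrt m$ and $\nu=1/(\lambda\sqrt m)$. Condition (4) becomes $Eh(\omega)\le\alpha$, where $\omega=\omega(y_0,y_1)$ and

$$
y_0=(1+\nu N)_+,\qquad y_1=(1+\nu N+A\nu V/m)_+ .
$$

The constants $A_4,A_5,A_6>0$ below depend only on $\alpha$.

The function $h$ is bounded and is smooth near $1$. Hence $h(1+u)\le\alpha+h'(1)u+A_4u^2$ for all real $u$, and

$$
Eh(y_0)\le\alpha+2A_4\nu^2 .
$$

The event $0\le N\le1$ has probability at least $A_5$ for all $m$. On this event, if $\nu\le1$, then $y_0\in[1,2]$ and $\omega-y_0\ge\min(A\nu,1)^2/6$. Since $h'$ is negative and bounded away from zero on $[1,3]$,

$$
Eh(\omega)\le\alpha+2A_4\nu^2-A_5A_6\min(A\nu,1)^2\qquad(\nu\le1).
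$$

Choose $\nu_0\in(0,1]$ with $2A_4\nu_0^2\le A_5A_6$. If $A\ge1/\nu_0$, this proves (4) for $\nu\le\nu_0$.

For $\nu>\nu_0$, we have $\omega\ge y_1/2\ge2$ whenever $N+AV/m\ge4/\nu_0$. The variables $N$ and $m/V$ are bounded in probability uniformly in $m$. We can therefore choose $A$, depending only on $\alpha$, so that the complementary event has probability at most $\alpha-h(2)$. Then $Eh(\omega)\le\alpha$ in this case too.

**Upper bounds.** All implied constants now depend only on $\alpha$ and the bound for $\Lambda$, and $\|\cdot\|$ is the $L^2$ norm. Put

$$
b=t+\min_k\sigma_k^2,\qquad w_k=(\sigma_k^2+t)^{-1},\qquad r_k=Y_k-\bar Y,\qquad W_i=\sum_kw_k^ir_k^2 .
$$

Then $s^2\asymp b/\sqrt K$. The Gaussian vector $\mathbf r$ has covariance at most $\Lambda b\mathbf I$, and $Er_k^2=w_k^{-1}+O(b/K)$. With $w^\circ=\sum_kw_k/K$, it follows that

$$
EW_1=m+O(1),\qquad \|W_1/m-1\|=O(K^{-1/2}),\qquad \|W_2/m-w^\circ\|=O(b^{-1}K^{-1/2}).
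$$

Let $t+\delta_q>-\min_k\sigma_k^2$ solve

$$
\sum_k\frac{r_k^2}{\sigma_k^2+t+\delta_q}=q .
$$

The root exists almost surely. Taking $\mu=\bar Y$ in the definition of $Q^*$ shows that $\hat\tau^2(q)\le(t+\delta_q)_+$.

The numbers $\pi_k=r_k^2/\{q(\sigma_k^2+t+\delta_q)\}$ sum to one, and $w_kr_k^2=q\pi_k(1+\delta_qw_k)$. Put $\bar w=\sum_k\pi_kw_k$. Then $1/\bar w\in[b,\Lambda b]$ and

$$
\delta_q=\frac{W_1/q-1}{\bar w},\qquad |W_2/q-\bar w|\le\frac{|\delta_q|}{b^2}.
\tag{13}
$$

Thus $\|\delta_q\|=O(s^2)$ whenever $m/q=1+O(K^{-1/2})$.

For $q=F^{-1}(\alpha)$, this gives $E\hat\tau^2(q)\le t+O(s^2)$. Since $T^2q/m=z^2+O(K^{-1/2})$, we obtain $Ec_\alpha^2\le z^2t+O(s^2)$. Part (c) follows from Jensen's inequality and

$$
\sqrt{t+x}\le\tau+\min\{\sqrt x,\ x/(2\tau)\}.
\tag{14}
$$

For (b), let $\delta$ and $\delta'$ be the values of $\delta_q$ at $q=m$ and $q=m/(1+A/\sqrt m)$. At $q=m$, (13) gives $\|1/\bar w-1/w^\circ\|=O(b/\sqrt K)$. By the Cauchy–Schwarz inequality,

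$$
E\delta=\frac{E(W_1/m-1)}{w^\circ}+O(b/K)=O(b/K).
$$

We always have $\hat\tau_A^2\le\omega\{(t+\delta)_+,(t+\delta')_+\}\le t+|\delta'|$. For $t>0$, we also have

$$
\hat\tau_A^2\le t+\delta+4(\delta^2+\delta'^2)/t .
$$

Indeed, if $\delta\ge-t/2$, the formula for $\omega$ gives the bound $t+\delta+(\delta'-\delta)^2/t$. Otherwise $1<2|\delta|/t$, and

$$
t+|\delta'|=t+\delta+|\delta|+|\delta'|\le t+\delta+2(\delta^2+|\delta\delta'|)/t .
$$

Since $b/K=O\{\min(s^2,s^4/t)\}$, these bounds give

$$
E(\gamma\hat\tau_A^2+v)\le t+O\{\min(s^2,s^4/t)\}.
$$

By Jensen's inequality and (14), the excess half-length is $O\{\min(s,s^4/\tau^3)\}=O(\Delta)$. ∎
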